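\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rows}{rows}
\DeclareMathOperator{\cols}{cols}
\DeclareMathOperator{\Sym}{Sym}

\title[Alperin--McKay correspondences and restriction]{Alperin--McKay correspondences and restriction in symmetric groups for odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a $p$-block of a symmetric group, where $p\ne5,7$. We show that the height-zero characters of $B$ can be matched with those of its Brauer correspondent so that each is sent to a constituent of its restriction, unless $B$ belongs to an explicit family of blocks of weight one, where no such matching exists. This statement is false for $p=5,7$, but a weaker form holds for all primes.
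\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a $p$-block of a finite group $G$ with defect group $D$, and let $b$ be its Brauer correspondent in $N=\mathbf N_G(D)$. Write $\Irr_0(B)$ for the set of irreducible characters of height zero in $B$. The \emph{Alperin--McKay conjecture} predicts that $|\Irr_0(B)|=|\Irr_0(b)|$, and Olsson \cite{O1} proved this for the symmetric groups $\fS_n$. A count does not explain how the two sets are related. We say that a bijection $\chi\mapsto\chi^*$ from $\Irr_0(B)$ to $\Irr_0(b)$ is \emph{compatible with restriction} if $\chi^*$ is always a constituent of $\chi{\downarrow_N}$.

Giannelli, Murray and Tent \cite[Theorem 1.2]{GMT}, extending \cite{G1,GKNT}, constructed such a bijection for every $2$-block of $\fS_n$. Their theorem cannot hold unchanged for all primes: if $p\ge5$, the characters $(p-1,1)$ and $(2,1^{p-2})$ of $\fS_p$ restrict to the same irreducible character of $N$. We show that, away from two primes, this is the only kind of obstruction.

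Let $B$ have $p$-core $\kappa$ and weight $w$. For each $0\le j<p$, exactly one rim $p$-hook of leg-length $j$ can be added to $\kappa$. Call $B$ \emph{exceptional} if $p\ge5$, $w=1$, and the rim hooks of leg-lengths $1$ and $p-2$ are both hook diagrams, possibly rotated by $180^\circ$.

\begin{teo}\label{A}
Let $p\ne5,7$ be a prime and let $B$ be a $p$-block of $\fS_n$ with Brauer correspondent $b$. There is a bijection $\Irr_0(B)\to\Irr_0(b)$ compatible with restriction if and only if $B$ is not exceptional.
\end{teo}

In particular this covers every block of weight at least two, with no condition on $n$ or $\kappa$. For $p=3$ our bijection is given by a choice-free rule. For $p\ge5$ we make choices. No natural bijection can be expected there, since $b$ has irrational characters of height zero whenever $w>0$.

Theorem \ref{A} is false for $p=5$ and $p=7$, where further blocks of weight one fail (Example \ref{ex}). We have not decided whether blocks of weight at least two can fail for these two primes. The next result holds for all primes. For $p=2$ we have $D\mathbf C_{\fS_n}(D)=N$, so it too extends the restriction property in \cite{GMT}.

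\begin{teo}\label{B}
Let $p$ be any prime and let $B$ be a $p$-block of $\fS_n$ with defect group $D$ and Brauer correspondent $b$. There is a bijection $\Irr_0(B)\to\Irr_0(b)$ under which corresponding characters lie over a common irreducible character of $D\mathbf C_{\fS_n}(D)$ if and only if $B$ is not exceptional.
\end{teo}

For odd primes, the closest earlier work concerns characters of $p'$-degree. Giannelli, Tent and Tiep \cite{GTT} gave a canonical McKay bijection for $p=3$. Giannelli constructed McKay bijections which control fields of values on Sylow subgroups \cite{G2}, and ones which do not increase degrees \cite{G3}. The latter property is a consequence of compatibility with restriction. For arbitrary blocks, Evseev \cite{Ev} relates a signed bijection to restriction modulo certain induced virtual characters.

Our proof treats the $p$-adic digits of $w$ in turn. We strip long rows and columns from a partition, keeping track of constituents by multiplying highest weight vectors, as in Brion's work on plethysm \cite{Br}. What remains is usually either a single rim hook or so large that it contains all the relevant local characters. To prove the latter we use the box decompositions of Giannelli and Law \cite{GL2}, and their device of choosing unequal factors in a wreath product.

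\section{Symmetric groups}

\subsection{Notation and background}
Our general references are \cite{JK,Mac,O2}. We identify a partition $\alpha$ with the irreducible character that it labels, of degree $f^\alpha$, and a skew diagram with its skew character. A character \emph{contains} an irreducible character of a subgroup if the latter is a constituent of its restriction. For characters $\chi$ of $\fS_{m+m'}$ and $\xi$ of $\fS_m$, define the character $\chi/\xi$ of $\fS_{m'}$ by $[\chi/\xi,\alpha]=[\chi{\downarrow},\xi\times\alpha]$.

We write $h_j=(m-j,1^j)$, the size $m$ being clear from the context. A \emph{line} is a row or a column, and $\cB_m(t)$ is the set of partitions of $m$ with no line longer than $t$. The sorted row lengths and column lengths of a skew diagram $\Theta$ form the partitions $\rows(\Theta)$ and $\cols(\Theta)$. We need four known facts.

\begin{itemize}
\item[(P1)] $\Theta$ contains $\rows(\Theta)$ and $\cols(\Theta)'$; see \cite{McN}. The triples of partitions with non-zero Littlewood--Richardson coefficient are closed under sums and under unions.
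\item[(P2)] If $\Theta$ has $R$ non-empty rows, $s$ components and no $2\times2$ square, it contains $h_{R-1-i}$ exactly $\binom{s-1}{i}$ times. So the only hook contained in a rim hook of leg-length $j$ is $h_j$. Also $h_K$ contains $h_i\times h_j$ when $K-i-j\in\{0,1\}$.
\item[(P3)] If $m/2<t\le m$ and $m'/2<t'\le m'$, every member of $\cB_{m+m'}(t+t')$ contains some $\alpha\times\beta$ with $\alpha\in\cB_m(t)$ and $\beta\in\cB_{m'}(t')$ \cite[\S3]{GL2}.
\item[(P4)] If $1\le j\le m/2$ and $\alpha\in\cB_m(m-j)$, then $f^\alpha$ is at least the smaller of $f^{(m-j,j)}$ and $f^{(\lceil m/2\rceil,\lfloor m/2\rfloor)}$ \cite[Theorem F]{Ra}.
\end{itemize}

The \emph{beads} of $\lambda$ are the integers $\lambda_i-i$ for $i\ge1$, and all other integers are \emph{gaps}. Adding a rim $e$-hook moves a bead $x$ to a gap $x+e$. Its leg-length and arm-length are the numbers of beads and of gaps in between. If $\mu$ is an $e$-core, let $x_0>\dots>x_{e-1}$ be its largest beads in the residue classes modulo $e$. Moving $x_j$ to $x_j+e$ gives a partition $\mu(j)$, and $\mu(j)/\mu$ has leg-length $j$ (compare \cite{Be}).

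The first assertion below is a special case of a result of Gutschwager \cite{Gu}. We use Frobenius notation.

\begin{lemma}\label{overlap}
Let $y<x<y'<x'$, where $y,x$ are beads and $y',x'$ are gaps of $\mu$, and let $\lambda$ arise by moving these two beads to these two gaps. Let $(a_1|b_1)$ and $(a_2|b_2)$ be the arm- and leg-lengths of the moves $y\to x'$ and $x\to y'$. Then $\lambda/\mu$ contains $\gamma=(a_1,a_2|b_1,b_2)$.

If $a_2\le a_0<a_1$, $b_2<b_0\le b_1$ and $K=b_1+b_2-b_0$, then $\gamma/(a_0|b_0)$ contains $h_{K+1}$ once. The multiplicity of $h_K$ is the number of the inequalities $a_2<a_0$ and $b_0<b_1$ that hold.
\end{lemma}

\begin{proof}
Making the move $x\to y'$ first shows that some constituent $\gamma$ of $\lambda/\mu$ contains $(a_1|b_1)\times(a_2|b_2)$. As $\lambda/\mu$ has $a_1+1$ columns and $b_1+1$ rows, the first principal hook of $\gamma$ is $(a_1|b_1)$. The rest of $\gamma$ is a Young diagram, so it is $(a_2|b_2)$. Finally, $\gamma/(a_0|b_0)$ has $K+2$ rows and no $2\times2$ square, and the number of its components is one more than the number of the two inequalities that hold. Apply (P2).
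\end{proof}

\subsection{Blocks and normalisers}\label{blocks}
For $p=2$ both theorems follow from \cite{GMT}, so from now on $p$ is odd. Throughout, $e=p^k$ with $k\ge1$. Let $P_m$ be a Sylow $p$-subgroup of $\fS_m$, with normaliser $N_m$. The group $A=N_p=P_p\rtimes C$ is the affine group of $\mathbb F_p$, with $C$ cyclic of order $p-1$. It has $p-1$ linear characters, among them the sign $\varepsilon$, and one irreducible character $\vartheta$ of degree $p-1$.

We have $N_e=P_e\rtimes C^k$, and $N_{pe}$ consists of the elements of $N_e\wr A$ whose $p$ base coordinates lie in a single coset of $P_e$. Hence $N_e/P_e'\cong A^k$. The set $\Psi_e$ of irreducible characters of $N_e$ of $p'$-degree therefore consists of the $e$ tuples $\psi=(\psi_1,\dots,\psi_k)$ with $\psi_i\in\Irr(A)$. Here $\psi_1$ belongs to the innermost wreath factor, and $\sgn=(\varepsilon,\dots,\varepsilon)$. Note that
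\begin{equation}\label{tensor}
\text{if $U$ affords $\psi\in\Psi_e$, then $U^{\otimes p}$ contains $(\psi,1)\in\Psi_{pe}$.}
\end{equation}
Indeed, $U$ has a basis of $P_e$-eigenvectors $v$, permuted by $C^k$ up to $(p-1)$th roots of unity, and the vectors $v^{\otimes p}$ span the required submodule.

For $a<p$ we have $N_{ae}=N_e\wr\fS_a$. Its irreducible characters of $p'$-degree will be called \emph{labels} of weight $a$. They correspond to families $\nu=(\nu(\psi))_{\psi\in\Psi_e}$ of partitions of total size $a$. If $F_\psi$ is the Frobenius characteristic of $\psi{\uparrow^{\fS_e}}$, then that of $\nu{\uparrow^{\fS_{ae}}}$ is $\prod_\psi s_{\nu(\psi)}[F_\psi]$. By means of $e$-quotients, labels of weight $a$ are equinumerous with the partitions of $e$-weight $a$ having a given $e$-core.

Let $B=B(\kappa,w)$, and let $pw=\sum a_kp^k$ be the $p$-adic expansion. Then $D=P_{pw}$, $D\mathbf C_{\fS_n}(D)=D\times\fS_{|\kappa|}$ and $N=N_{pw}\times\fS_{|\kappa|}$, where $N_{pw}=\prod_kN_{a_kp^k}$. The members of $\Irr_0(b)$ are the characters $\xi\times\kappa$ with $\xi\in\Irr_{p'}(N_{pw})$. On the global side we use the standard description of height zero \cite{O1,O2}.

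\begin{itemize}
\item[(P5)] Let $pw=ae+pw'$ with $1\le a<p$ and $0\le pw'<e$. Then $\Irr_0(B(\kappa,w))$ consists of the partitions of $e$-weight $a$ whose $e$-core lies in $\Irr_0(B(\kappa,w'))$.
\end{itemize}

To treat both theorems together, we say that $\xi\in\Irr(N_m)$ \emph{occurs} in a character $\chi$ of $\fS_m$ if
\begin{itemize}
\item $p\ne5,7$ and $\chi$ contains $\xi$; or
\item $p\in\{5,7\}$ and the restrictions of $\chi$ and $\xi$ to $P_m$ share a constituent.
\end{itemize}
We must find, for non-exceptional $B$, a bijection $\Phi:\Irr_0(B)\to\Irr_{p'}(N_{pw})$ such that $\Phi(\lambda)$ occurs in $\lambda/\kappa$. We call such a bijection \emph{good}. A character of $\fS_{qe}$, with $q<p$, is \emph{full} if every label of weight $q$ occurs in it.

\section{Restriction to the normaliser}

In this section and the next, $p\ge5$. Put $c=2$ for $p\le7$, $c=3$ for $p=11,13$, and $c=\lfloor p/3\rfloor$ otherwise. Set
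$$
t_e=\Big\lfloor\frac{2e+1}3\Big\rfloor,\qquad
T_e=\begin{cases}e-e/p-e/p^2&\text{if $p\le7$ and $k\ge2$,}\\ e-ce/p&\text{otherwise.}\end{cases}
$$
Then $(e+1)/2\le t_e\le T_e$. For $k\ge2$ we also have $T_e\ge t_e+c$ and $T_e\ge(e+7)/2$.

For $p\le7$ we only need the following consequence of \cite[Theorem A]{GL1} and \cite[Theorem B]{GL2}.

\begin{itemize}
\item[(P6)] Let $p\in\{5,7\}$ and $1\le l\le k$. If $\psi\in\Psi_e$ and $\psi_1,\dots,\psi_{k-l}$ are linear, then $\psi$ occurs in every member of $\cB_e(e-p^{l-1}-\lceil p^{l-2}\rceil)$. In particular, every member of $\cB_e(T_e)$ is full.
\end{itemize}

\subsection{The affine group}
For $\alpha\vdash p$, let $m(\alpha)=m(\alpha')$ be the least multiplicity in $\alpha$ of an irreducible character of $A$. We estimate it with the Fomin--Lulov bound, which Swanson \cite{Sw} used in a similar way for cyclic subgroups.

\begin{lemma}\label{mult}
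Let $p\ge11$.
\begin{itemize}
\item[(i)] If $\alpha\in\cB_p(p-c)$, or $\alpha=h_j$ with $3\le j\le p-4$, then $m(\alpha)\ge1$ and $\alpha$ contains $\vartheta$ at least $p-1$ times.
\item[(ii)] If $p\ge17$ and $\alpha\in\cB_p(t_p)$, then $m(\alpha)\ge p-1$.
\item[(iii)] Let $p\le13$, $r=(p+1)/2$ and $\alpha=(r,\tau)$. If $\tau\in\cB_{r-1}(r-2)$, then $m(\alpha)\ge3$. If $\tau\in\cB_{r-1}(r-3)$, then $m(\alpha)\ge p-1$, except that $m(6,3,2)=9$. Moreover $m\ge2$ for $(5,4,2)$, $(5,3,2,1)$ and $(6,4,3)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $f=f^\alpha$ and $\Sigma=\sum_{1\ne g\in C}|\alpha(g)|$. The value $z$ of $\alpha$ on a $p$-cycle is $\pm1$ for hooks and $0$ otherwise. The multiplicity of $\vartheta$ is $(f-z)/p$, which is at least $p-1$ in all our cases by (P4). Each linear character has multiplicity at least
\begin{equation}\label{low}
\frac{f-(p-1)|z|-p\Sigma}{p(p-1)}.
\end{equation}
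An element $g\in C$ of order $d>1$ has cycle type $(d^s,1)$, where $ds=p-1$. By \cite[\S2.7]{JK}, $\alpha(g)=0$ unless exactly $s$ hook lengths $h$ of $\alpha$ are divisible by $d$. In that case $|\alpha(g)|=s!/\prod(h/d)$, which is a character degree of $C_d\wr\fS_s$. Hence $\Sigma\le32,124,736$ for $p=11,13,17$. For $p=19,23$, the elements of order greater than $2$ contribute at most $270$ and $30$ respectively.

By \cite{FL}, a partition $\beta\vdash p-1$ has absolute value at most $s!\,d^s(f^\beta/(p-1)!)^{1/d}$ on the class $(d^s)$. The restriction of $\alpha$ to $\fS_{p-1}$ has at most $\sqrt{2p}$ constituents. Concavity and Stirling's inequalities give $|\alpha(g)|\le2.72\sqrt{2ps}\,(f/(3.4p))^{1/d}$, so
\begin{equation}\label{FL}
|\alpha(g)|\le1.5(pf)^{1/2}\ \ (d=2),\qquad|\alpha(g)|\le1.5(p^2f)^{1/3}\ \ (d\ge3).
\end{equation}

\emph{Case 1: $p\ge23$.} Let $\alpha\in\cB_p(p-c)$. For $p=23$, (P4) gives $f\ge144210$, and \eqref{low} exceeds $150$. For $p\ge29$, (P4) gives $f\ge\frac12\binom p9\ge7p^4$, and \eqref{low} is at least
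$$
\frac f{p^2}-1-\frac{1.5(pf)^{1/2}}{p-1}-1.5(p^2f)^{1/3}\ \ge\ 0.4\frac f{p^2}-1>p .
$$
Now let $\alpha=h_j$, where by conjugation $3\le j\le y=(p-1)/2$. Then $|\alpha(g)|=\binom s{j/d}$ if $d\mid j$, and $\alpha(g)=0$ otherwise. So $\Sigma\le(j-1)\binom y{\lfloor j/2\rfloor}$. Vandermonde's identity gives $f=\binom{2y}j\ge2\binom y{\lfloor j/2\rfloor}\binom y{\lceil j/2\rceil}$. Since $2\binom y{\lceil j/2\rceil}>pj$ for $y\ge11$, \eqref{low} is positive.

\emph{Case 2: $p\le19$.} Assume $\alpha_1\ge\alpha'_1$. For hooks and two-row partitions, (i) and (ii) follow by inserting the following pairs $f\!:\!\Sigma$ in \eqref{low} and rounding up. Each row lists successive values of $j$.
{\footnotesize
$$
\begin{array}{c|l|l}
11&(p-j,j),\ j\ge3&110{:}0,\ 165{:}5,\ 132{:}8\\
&h_j,\ j\ge3&120{:}0,\ 210{:}10,\ 252{:}8\\ \hline
13&(p-j,j),\ j\ge3&208{:}8,\ 429{:}15,\ 572{:}8,\ 429{:}27\\
&h_j,\ j\ge3&220{:}8,\ 495{:}21,\ 792{:}0,\ 924{:}36\\ \hline
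17&(p-j,j),\ j\ge5&3808{:}0,\ 6188{:}36,\ 7072{:}0,\ 4862{:}34\\
&h_j,\ j\ge3&560{:}0,\ 1820{:}36,\ 4368{:}0,\ 8008{:}56,\ 11440{:}0,\ 12870{:}90\\ \hline
19&(p-j,j),\ j\ge6&15504{:}84,\ 23256{:}0,\ 25194{:}78,\ 16796{:}52\\
&h_j,\ j\ge3&816{:}12,\ 3060{:}36,\ 8568{:}0,\ 18564{:}120,\\
&&31824{:}0,\ 43758{:}126,\ 48620{:}52
\end{array}
$$}
Let $\alpha=(\alpha_1,\tau)\in\cB_p(p-c)$ have any other shape. For $p=11,13$, \eqref{low} is positive once $f>352$, respectively $f>1612$. By the lists of degrees \cite{Atlas}, this leaves $(8,2,1)$, $(5,5,1)$, $(10,2,1)$, $(9,2,2)$, $(6,6,1)$, $(9,3,1)$ and $(9,2,1,1)$. Their pairs are $231{:}9$, $330{:}10$, $429{:}15$, $936{:}24$, $1287{:}21$, $1365{:}21$ and $1430{:}22$, so \eqref{low} is again positive.

Interleaving the first row with a standard tableau of shape $\tau$ gives
$$f\ge f^{(\alpha_1,\min(\alpha_1,|\tau|))}f^\tau.$$
For $p=17$ and $\alpha_1=12,11,\dots,5$ we have $f^\tau\ge4,5,6,7,27,42,132,462$, apart from $\alpha=(8,8,1)$, of degree $19448$. Thus $f\ge15232$ on $\cB_{17}(12)$ and $f\ge17424$ on $\cB_{17}(11)$, which suffices as $\Sigma\le736$. For $p=19$ and $\alpha_1=13,12,\dots,5$ we have $f^\tau\ge5,6,7,8,9,110,132,429,2574$. Thus $f\ge43758$, which suffices by \eqref{FL}. This proves (i) and (ii).

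For (iii) with $p=13$, the two hypotheses on $\tau$ give $f\ge2145$ and $f\ge3575$, and we use $\Sigma\le124$. For $p=11$, the first gives $f\ge693$, and we use $\Sigma\le32$. The second leaves $(6,3,2)$, $(6,2,2,1)$ and $(6,3,1,1)$, with pairs $990{:}0$, $1100{:}0$ and $1232{:}8$. The last three partitions in (iii) have degrees $990$, $2310$ and $6435$.
\end{proof}

Call a character of $\fS_p$ \emph{rich} if it contains $(p-2,2)$, $h_2$, one of their conjugates, or a member of $\cB_p(T_p)$.

\begin{lemma}\label{match}
Let $\chi_0,\dots,\chi_{p-1}$ be characters of $\fS_p$ such that $\chi_j$ contains $h_j$, and suppose that $\chi_1$ or $\chi_{p-2}$ is rich. Then $\Irr(A)$ can be listed as $\xi_0=1,\xi_1,\dots,\xi_{p-1}=\varepsilon$ so that $\xi_j$ occurs in $\chi_j$.
\end{lemma}

\begin{proof}
Assign $\vartheta$ to one of $\chi_1,\chi_{p-2}$ in such a way that the other is rich. For $p\le7$, every linear character occurs in each remaining $\chi_j$ with $0<j<p-1$, by (P6). Let $p\ge11$. The stabiliser in $A$ of a $2$-subset has order two. Inducing its two characters shows that $(p-2,2)$ contains every linear $\eta\ne1$ with $\eta(-1)=1$, and that $h_2$ contains every linear $\eta$ with $\eta(-1)=-1$. So a rich character contains at least $(p-5)/2\ge3$ linear characters other than $1$ and $\varepsilon$. Choose distinct ones for $\chi_2$, $\chi_{p-3}$ and the remaining one of $\chi_1,\chi_{p-2}$. Finish with Lemma \ref{mult}(i).
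\end{proof}

\subsection{Wreath products}
Fix a decomposition of each irreducible $\fS_e$-module into irreducible $N_e$-submodules, which we call its \emph{summands}.

\begin{lemma}\label{free}
Let a character $\chi$ of $\fS_{qe}$ contain $\alpha^1\times\dots\times\alpha^q$, with $\alpha^i\vdash e$. Let $X\le\fS_q$, and let $M\le N_e^q$ be $X$-invariant. Take tuples $(U_1,\dots,U_q)$, with $U_i$ a summand of $\alpha^i$, which have trivial stabilisers in $X$ and lie in distinct $X$-orbits. Then the direct sum of the modules $(U_1\otimes\dots\otimes U_q){\uparrow_M^{MX}}$ embeds in the module affording $\chi$.

In particular, if $q<p$ and each $\alpha^i$ contains every $\psi\in\Psi_e$ more often than $\alpha^i$ appears among $\alpha^1,\dots,\alpha^{i-1}$, then $\chi$ is full.
\end{lemma}

\begin{proof}
To any tuple of summands attach the sum of the images of $U_1\otimes\dots\otimes U_q$ under all $\fS_e^q$-homomorphisms from the corresponding irreducible module. The module affording $\chi$ is the direct sum of these subspaces, and $X$ permutes them as it permutes tuples. This proves the first statement. Under the second hypothesis we can choose pairwise distinct summands affording any $q$ prescribed members of $\Psi_e$. Take $M=N_e^q$ and $X=\fS_q$.
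\end{proof}

\begin{proposition}\label{full}
Let $1\le q<p$.
\begin{itemize}
\item[(i)] If $k\ge2$, every member of $\cB_{qe}(qT_e)$ is full. If $k=1$ and $p\ne11,13$, every member of $\cB_{qp}(qt_p)$ is full.
\item[(ii)] If $p\ge11$ and $k\ge2$, every member of $\cB_e(e-2ce/p^2)$ contains all $\psi\in\Psi_e$ with $\psi_1$ linear.
\end{itemize}
\end{proposition}

\begin{proof}
For $p\le7$ use (P3) and (P6). Let $p\ge11$, $e/2<t\le e$ and $\psi\in\Psi_e$. Suppose either that every member of $\cB_e(t)$ contains $\psi$ at least $p-1$ times, or that $\psi_1$ is linear and every member of $\cB_e(t)$ contains $(\eta,\psi_2,\dots,\psi_k)$ for all linear $\eta$. We claim that every member of $\cB_{pe}(pt)$ contains each $(\psi,\xi)$, $\xi\in\Irr(A)$, at least $p-1$ times.

Split it into $p$ members of $\cB_e(t)$ by (P3), and in each select $p-1$ summands as in the hypothesis. In the first case allow all tuples of these. In the second, allow those whose characters $\eta$ have product $\psi_1$. Let $M=N_{pe}\cap N_e^p$. By \eqref{tensor}, the tensor product of an allowed tuple contains $(\psi,1){\downarrow_M}$. At least $(p-1)^{p-1}$ tuples are allowed. At most $p^2(p-1)^{(p+1)/2}$ have non-trivial stabiliser in $A$, since a non-identity element has at most $(p+1)/2$ cycles. The others meet at least $p-1$ orbits, so Lemma \ref{free} proves the claim.

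Starting from Lemma \ref{mult}(i), the claim shows that for $k\ge2$ every member of $\cB_e(T_e)$ contains each $\psi$ at least $p-1$ times. Now (i) follows from (P3), Lemma \ref{mult}(ii) and Lemma \ref{free}.

By the claim it suffices to prove (ii) for $k=2$. We may assume that $\alpha_1\ge\alpha_1'$, and by (i) that $x=p^2-\alpha_1$ satisfies $2c\le x<pc$. Put $j=\lfloor x/c\rfloor\ge2$, so that $x<(j+1)c\le jp/2$. Shortening the first row of $\alpha$ by $(p-j)p$ leaves a member of $\cB_{jp}(j(p-c))$. So $\alpha$ contains a product of $j$ members of $\cB_p(p-c)$ and $p-j$ trivial characters. In the first two factors choose distinct non-trivial linear characters with product $\psi_1$, and in the others choose the trivial character. Only the identity of $A$ fixes two points, so Lemma \ref{free} applies.
\end{proof}

\begin{proposition}\label{hooks}
Let $k\ge2$. Then $\Psi_e$ can be listed as $\psi^0=1,\psi^1,\dots,\psi^{e-1}=\sgn$ so that $\psi^J$ occurs in $h_J$ and the following holds. If $p-2\le J<e/2$ and $\alpha\vdash e$ satisfies
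\begin{equation}\label{near}
\alpha=(e-x,\tau),\qquad J\le x\le J+3,\qquad\tau_1\le3,
\end{equation}
then $\psi^J$ occurs in $\alpha$ and $\psi^{e-1-J}$ occurs in $\alpha'$.
\end{proposition}

\begin{proof}
The plethysm $s_\beta[s_{(m)}]$ contains $\beta+((m-1)|\beta|)$ \cite{Br}. Indeed, multiplication by the $(m-1)$th power of a highest weight vector embeds $V$ in $\Sym^mV$, equivariantly for the unipotent group. Consequently
\begin{equation}\label{stable}
\text{if $(p^l-x,\tau)$ contains $\psi\in\Psi_{p^l}$, then $(e-x,\tau)$ contains $(1,\dots,1,\psi)$.}
\end{equation}
Note that $h_J$ has the form \eqref{near}, and that every such $\alpha$ has at most $J+4\le T_e$ rows. We run through $0\le J<e/2$, choosing distinct characters for $J$ and $e-1-J$.

Let $p\ge11$. For $J<2c$ take $\psi^J=(1,\dots,1,\xi_J)$, with distinct $\xi_J$ contained in $h_J\vdash p$. This is possible as in Lemma \ref{match}, because $2c\le p-3$. If $2cp^{l-2}\le J<2cp^{l-1}$ with $2\le l<k$, choose a tuple whose first non-trivial entry is linear and in position $k-l+1$. There are $(p-2)p^{l-1}$ such tuples, which is enough. For $\alpha$ as in \eqref{near}, the partition $(p^l-x,\tau)$ lies in $\cB_{p^l}(p^l-2cp^{l-2})$, so Proposition \ref{full}(ii) and \eqref{stable} apply. All tuples chosen so far begin with $1$. For these $J$ put $\psi^{e-1-J}=\sgn\cdot\psi^J$, which begins with $\varepsilon$.

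For $2cp^{k-2}\le J<cp^{k-1}$, give both $J$ and $e-1-J$ tuples beginning with a linear character other than $1,\varepsilon$. There are $(p-3)p^{k-1}\ge2cp^{k-1}$ of these, and Proposition \ref{full}(ii) applies. For larger $J$, each $\alpha$ lies in $\cB_e(T_e)$ and is full, so the unused characters may be distributed arbitrarily.

Let $p\le7$. Take $\psi^1=(1,\dots,1,\vartheta)$ and $\psi^{e-2}=\sgn\cdot\psi^1$, using \eqref{stable}. For $l=1,\dots,k-1$ in turn, and $2p^{l-1}\le J<2p^l$, give $J$ and $e-1-J$ unused tuples whose first $k-l$ entries are linear. There are $(p-1)^{k-l}p^l\ge4p^l$ such tuples, and only $4p^l$ indices have been considered by the end of this stage. Distribute the rest arbitrarily. The result follows from (P6).
\end{proof}

\section{The Alperin--McKay bijection for $p\ge5$}

Fix an $e$-core $\mu$. The weight of a partition now means its $e$-weight.

\subsection{Removing rows and columns}
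For $r=1,2$ put $u_r\lambda=\lambda+(e^r)$ and $v_r\lambda=\lambda\cup(r^e)$. These operations preserve the $e$-core and raise the weight by $r$. On labels, let $u_r$ add $(1^r)$ to $\nu(1)$, and let $v_r$ insert a part $r$ in $\nu(\sgn)$. We only use labels of weight less than $p$.

\begin{lemma}\label{grow}
Let $W$ be $u_1$ or $v_1$, or, if $p\ge11$, also $u_2$ or $v_2$. If $\nu$ occurs in $\lambda/\xi$, where $\xi$ is a character of a symmetric group, then $W\nu$ occurs in $(W\lambda)/\xi$.
\end{lemma}

\begin{proof}
Since $e$ is odd, tensoring with the sign exchanges $u_r$ and $v_r$ on both sides. So let $W=u_r$. For $p\le7$ it is enough that $u_1\lambda$ contains $\lambda\times(e)$. Let $p\ge11$, and regard $\xi$ and the $F_\psi$ as polynomial functors. Take vector spaces $V$ and $E_\psi$ of large dimension, and put $R=\Sym(\bigoplus_\psi F_\psi(V)\otimes E_\psi)$. By Cauchy's formula, $\nu$ occurs in $\lambda/\xi$ exactly when $\xi(V)\otimes R$ has a highest weight vector of weight $(\lambda,\nu)$ for $\mathrm{GL}(V)\times\prod\mathrm{GL}(E_\psi)$. The polynomial ring $R$ has a highest weight vector of weight $((e^r),(1^r))$ in $\bigwedge^r(\Sym^eV)\otimes\bigwedge^rE_1$. For $r=2$ this holds because $\Sym^e\mathbb C^2$ is symplectic. The product of the two vectors is a non-zero highest weight vector of the required weight.
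\end{proof}

Let $z_0=(e,1^e)$. A partition $\sigma$ with $e$-core $\mu$ is a \emph{stem} if $\sigma_1-\sigma_2<e$ and $\sigma'_1-\sigma'_2<e$, or if $\sigma=z_0$. Let $\cS$ be the set of stems. Every partition is uniquely $u_1^i\rho$ with $\rho_1-\rho_2<e$. This inequality is preserved by $v_1$, and also by deleting $e$ parts equal to $1$, unless $\rho=z_0$. Hence every partition with core $\mu$ is uniquely $u_1^iv_1^j\sigma$ with $\sigma\in\cS$.

Likewise every label is uniquely $u_1^iv_1^j\nu$ with $\nu$ \emph{reduced}, that is, not in the image of $u_1$ or $v_1$. So stems and reduced labels are equinumerous in each weight. In weight one they are $\mu(1),\dots,\mu(e-2)$ and the characters $\psi\ne1,\sgn$.

\begin{lemma}\label{stem}
Let $\sigma$ be a stem of weight $q\ge2$, and let $\Theta=\sigma/\mu$. The numbers of non-empty rows and columns of $\Theta$ add up to at most $q(e+1)$, and $\Theta$ has a constituent in $\cB_{qe}(qt_e)$. If $q=2$, no line of $\Theta$ is longer than $e+1$.
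\end{lemma}

\begin{proof}
The first assertion holds because $\Theta$ is a union of $q$ rim $e$-hooks. The others are clear for $z_0$, so let $\sigma\ne z_0$. Consecutive parts of $\mu$ differ by less than $e$. So the row lengths $L_i$ of $\Theta$ satisfy
\begin{equation}\label{rows}
L_{i+1}<L_i+e,\qquad L_i\le L_{i+1}+\sigma_i-\sigma_{i+1}.
\end{equation}
Thus $L_i\le((q+1)e-1)/2$, which is at most $qt_e$ for $q\ge3$.

Let $q=2$. If $\sigma$ arises by moving each bead at most $e$ places, then all $L_i\le e$. The only other possibility is that some $x_j$ moves to $x_j+2e$. Then $x_0>x_j+e$, as $\sigma_1-\sigma_2<e$. So the class of $x_0$ has beads $y,y+e$ with $x_j<y<x_j+e$. The move is then equivalent to the three moves $x_j\to y$, $y\to y+e$ and $y+e\to x_j+2e$, and again $L_i\le e$.

The same bounds hold for columns. Since $\Theta$ has at most $q(e+1)/2\le qt_e$ rows, or at most that many columns, one of $\rows(\Theta)$ and $\cols(\Theta)'$ lies in $\cB_{qe}(qt_e)$.
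\end{proof}

\subsection{The primes $11$ and $13$}\label{small}
In this subsection $e=p\in\{11,13\}$, the case omitted from Proposition \ref{full}(i). Put
$$r=\tfrac{p+1}2,\qquad\ell_q=rq+\tfrac{p-7}2,\qquad\delta_1=0,\quad\delta_2=1,\quad\delta_q=2q-4\ \ (q\ge3).$$
Call $\lambda\vdash qp$ \emph{admissible} if no line is longer than $\ell_q$ and any two lines leave at least $\delta_q$ boxes uncovered.

\begin{lemma}\label{peel}
An admissible partition of $qp$, with $1\le q<p$, is full.
\end{lemma}

\begin{proof}
For $q\ge2$ we find a product $\alpha^q\times\rho$ in $\lambda$, with $\alpha^q\vdash p$ and $\rho$ admissible. By conjugation assume $\lambda_1\ge\lambda_1'$. If $\lambda_1<r$, then $q=2$ and the diagram of $\lambda$ includes $(5,4,2)$ or $(6,4,3)$, according as $p=11$ or $13$. Take this as $\alpha^2$, and take any constituent $\rho$ of $\lambda/\alpha^2$.

Otherwise write $\lambda=(\lambda_1,\pi)$, and put
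$$s=|\pi|-r+1,\qquad d=\delta_q-\delta_{q-1}\in\{1,2\},\qquad y=\min(s-\delta_{q-1},\ \ell_{q-1}-1).$$
From $r\le\lambda_1\le\ell_q$ we get $5q-8\le s\le(q-1)p$, whence $s/2<y\le s$. Each line of $\pi$ has at most $|\pi|-\delta_q$ boxes, and at most $qp/2\le\ell_q-2-d$ boxes. So $\pi\in\cB_{|\pi|}(y+r-1-d)$. By (P3), $\pi$ contains $\tau\times\pi^-$ with $\tau\in\cB_{r-1}(r-1-d)$ and $\pi^-\in\cB_s(y)$. By (P1), $\lambda$ contains $\alpha^q\times\rho$ with $\alpha^q=(r,\tau)$ and $\rho=(\lambda_1-r)\cup\pi^-$.

No line of $\rho$ is longer than $\ell_{q-1}$. Consider two lines of $\rho$. If one is the inserted row of length $\lambda_1-r$, they leave at least $s-y\ge\delta_{q-1}$ boxes uncovered. If not, they leave at least
$$\max\{\lambda_1-r-2,\ (q-1)p-2\lambda_1\}\ge\frac{(q-2)p-5}3,$$
which is at least $\delta_{q-1}$ for $q\ge3$. So $\rho$ is admissible.

Iterating, $\lambda$ contains $\alpha^1\times\dots\times\alpha^q$ with $\alpha^1\in\cB_p(p-3)$. By Lemma \ref{mult}, $m(\alpha^i)\ge i$, except possibly when $i=10$ and $\alpha^{10}$ is $(6,3,2)$ or its conjugate. So Lemma \ref{free} applies unless $p=11$, $q=10$ and, up to conjugation, all ten factors are $(6,3,2)$. In that case the partition $\rho\vdash22$ reached in the process has $\rho_1\le12$ and $\rho_1'\le6$, and its diagram includes $(5,4,2)$ or $(5,3,2,1)$. Take this as $\alpha^2$ instead, with $\alpha^1=\rows(\rho/\alpha^2)\in\cB_{11}(8)$. Now Lemma \ref{free} applies.
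\end{proof}

We next strip stems further. We have $u_2\cS\subseteq\cS$ and $v_2(\cS\setminus\{z_0\})\subseteq\cS$. Put $\cS_1=\cS\setminus u_2\cS$. Then $v_2$ maps $\cS_1\setminus\{z_0\}$ into itself, since $v_2\sigma\in u_2\cS$ forces $\sigma_2\ge p+\max(\sigma_3,2)$ and hence $\sigma\in u_2\cS$. Let
$$\cZ=\cS_1\setminus v_2(\cS_1\setminus\{z_0\}).$$
Every stem is uniquely $u_2^iv_2^jz$ with $z\in\cZ$, where $j=0$ if $z=z_0$. Moreover, each $z\in\cZ$ satisfies
\begin{equation}\label{second}
z_2-z_3\le p,\qquad z_2'-z_3'\le p.
\end{equation}
For if the first inequality fails, then $z-(p,p)$ is a stem. If the second fails, then $z=v_2\sigma$ for a stem $\sigma$ with a part equal to $2$. In that case $\sigma\in u_2\cS$ would give $z\in u_2\cS$, so $\sigma\in\cS_1\setminus\{z_0\}$, a contradiction.

Call $z\in\cZ$ \emph{narrow} if it has weight $2$ or $3$ and $z/\mu$ has at most four rows or at most four columns.

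\begin{lemma}\label{wide}
If $z\in\cZ$ has weight $q$, with $2\le q<p$, and is not narrow, then $\Theta=z/\mu$ is full.
\end{lemma}

\begin{proof}
Let $\lambda$ be $\rows(\Theta)$ or $\cols(\Theta)$. We claim that $\lambda_i-\lambda_{i+1}\le p$ for $i=1,2$. Indeed, the set of the $i$ longest rows is either $\{1,\dots,i\}$ or includes a row but not its predecessor, and \eqref{rows} and \eqref{second} apply. Columns are treated alike. For $q\ge4$ it follows that $\lambda_1\le(q+3)p/3$, and that at least $(q-3)p/3$ boxes lie below the second row. For $q\le3$ we have at least five parts, and for $q=2$ also Lemma \ref{stem}. In all cases,
\begin{equation}\label{both}
\lambda_1\le\ell_q,\qquad qp-\lambda_1-\lambda_2\ge\delta_q.
\end{equation}

By Lemma \ref{stem} and symmetry, assume that $\Theta$ has at most $rq$ rows, and let $\lambda=\rows(\Theta)$. The number of boxes outside its first row and column is at least
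$$\max\{\lambda_1-p-1,\ (r-1)q+1-\lambda_1\}\ge\frac{(r-1)q-p}2,$$
which is at least $\delta_q$ for $q\ge3$. If $q=2$ and $\lambda$ is a hook, its leg-length is $p-1$ or $p$. It then contains $h_3\times h_{p-4}$ and is full by Lemmas \ref{mult} and \ref{free}. So by Lemma \ref{peel} we are done, unless fewer than $\delta_q$ boxes of $\lambda$ lie outside its first two columns.

In this last case we vary the constituent. The constituents of $\Theta$ are the Robinson--Schensted shapes $\gamma$ of the reading words of its standard fillings. Start from the filling by rows, which gives $\rows(\Theta)$. Repeatedly swap entries $i,i+1$ such that $i+1$ lies in a column to the left of $i$. This ends at the filling by columns, which gives $\cols(\Theta)'$. Each swap removes one inversion between consecutive values. By Greene's theorem, $\gamma_1'$ does not increase, and $\gamma'_1+\gamma'_2$ falls by at most one. By \eqref{both} we meet a $\gamma$ with at most $rq$ rows and exactly $\delta_q$ boxes outside its first two columns. As $\gamma_1\le\delta_q+2$, it is admissible.
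\end{proof}

\subsection{Construction of the bijection}

\begin{proposition}\label{digit}
Let $1\le a<p$, with $(k,a)\ne(1,1)$. There is a bijection $\Phi_\mu$ from the partitions with $e$-core $\mu$ and weight $a$ to the labels of weight $a$, such that $\Phi_\mu(\lambda)$ occurs in $\lambda/\mu$.
\end{proposition}

\begin{proof}
\emph{Step 1: $k\ge2$.} Send $\mu$ to the empty label, and the stem $\mu(J)$ to the character $\psi^J$ of Proposition \ref{hooks}. Match stems $\sigma$ of each weight $2\le q\le a$ arbitrarily with reduced labels. This is allowed because $\sigma/\mu$ is full, by Lemma \ref{stem} and Proposition \ref{full}. If $\sigma\mapsto\nu$, put $\Phi_\mu(W\sigma)=W\nu$ for $W=u_1^iv_1^j$, and apply Lemma \ref{grow}.

\emph{Step 2: $k=1$ and $p\ne11,13$.} Stems of weight other than one are treated in the same way. It remains, for each word $W$ of weight $a-1\ge1$, to match the partitions $W\mu(j)$, $1\le j\le p-2$, with the labels $W\xi$, $\xi\ne1,\varepsilon$. By Lemma \ref{grow} we may replace $W$ by the first operation applied. By conjugation, suppose that this is $u_r$. (Here $r=1$, but Step 3 will also need $r=2$.)

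By (P1), $u_r\mu(j)/\mu$ contains $h_j+(p^r)$. The character $\chi_j=(h_j+(p^r))/(p^r)$ contains $h_j$, and $\chi_{p-2}$ contains $h_{p-3}$ by (P2). Take $\xi_j$ from Lemma \ref{match}. The label $u_r\emptyset$ occurs in $(p^r)$. As $\xi_j\ne1$, the label $u_r\xi_j$ is induced from $\xi_j\times u_r\emptyset$. So it occurs in $u_r\mu(j)/\mu$.

\emph{Step 3: $k=1$ and $p\in\{11,13\}$.} We argue in the same way, using $\cZ$, the words $u_1^iv_1^ju_2^{i'}v_2^{j'}$, and the set $\mathcal L$ of labels not in the image of any of the four operations. If $\mu\ne\emptyset$, then $\cZ$ and $\mathcal L$ are equinumerous in each weight. If $\mu=\emptyset$, words with $j'>0$ are not applied to $z_0$, so $\cZ$ has one extra element in weight $4$. When $a\ge4$ we then adjoin $v_2\nu$ to $\mathcal L$, where $\nu$ is the label given to $z_0$. Any weight-preserving bijection $\cZ\to\mathcal L$ now extends along words to a bijection.

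By Lemma \ref{wide}, only narrow elements need care. If $z/\mu$ has at most four rows, only the classes of $x_0,\dots,x_3$ contain beads that move, since otherwise $z\supseteq\mu(j)$ for some $j\ge4$. Counting quadruples of partitions, and their conjugates, there are at most $28$ narrow elements of weight $q=2$ and at most $80$ of weight $q=3$. The set $\mathcal L$ includes the $\binom{p-2}q$ labels induced from $q$ distinct characters other than $1,\varepsilon$, and $\binom{p-2}q$ is at least $36$, respectively $84$. All of these occur in every $z/\mu$ of weight $q$, by Lemma \ref{stem}, (P3) and Lemma \ref{mult}(i). Give distinct ones to the narrow elements, and distribute the other labels arbitrarily.
\end{proof}

A last digit equal to $1$ must be combined with the next non-zero digit.

\begin{proposition}\label{two}
If $pw=p+ae$ with $k\ge2$ and $1\le a<p$, then $B(\kappa,w)$ has a good bijection.
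\end{proposition}

\begin{proof}
Let $\kappa(0),\dots,\kappa(p-1)$ be obtained by adding rim $p$-hooks to $\kappa$. Construct each $\Phi_{\kappa(j)}$ as in Step 1 above, with the same list $\psi^J$. Fix a label $\nu$ of weight $a$, and put $\lambda^j=\Phi_{\kappa(j)}^{-1}(\nu)$. Let $\chi_j$ be the sum of those $\beta\vdash p$ for which $\nu$ occurs in $(\lambda^j/\kappa)/\beta$. It contains $h_j$. We show that $\chi_1$ or $\chi_{p-2}$ is rich. Then Lemma \ref{match} supplies characters $\xi_j$, and by (P5) the assignments $\lambda^j\mapsto\xi_j\times\nu$, for all $\nu$, form a good bijection.

By Lemma \ref{grow}, we may assume that $\nu$ is reduced of weight $q\ge2$, or that $\nu=\psi^J$ with $0\le J<e$. Write $\lambda=\lambda^{p-2}$.

In the first case, some constituent $\gamma$ of $\lambda/\kappa$ contains $h_{p-2}\times\beta$ with $\beta\in\cB_{qe}(qt_e)$. The lines of $\gamma$ have length at most $qt_e+p-1\le qT_e+T_p$. So $\chi_{p-2}$ is rich by (P3) and Proposition \ref{full}.

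Now let $\nu=\psi^J$. We treat $J<e/2$ and show that $\chi_{p-2}$ contains $h_{p-3}$. For $J>e/2$ the conjugate argument shows that $\chi_1$ contains $h_2$.

Suppose that $J\ge p-2$. Some constituent $\gamma$ of $\lambda/\kappa$ contains $h_{p-2}\times h_J$. Then $e-J\le\gamma_1\le e-J+2$, $\gamma_2\le3$ and $\gamma'_1\ge p-1$. So $\rows(\gamma/h_{p-3})$ satisfies \eqref{near}, and $\psi^J$ occurs in it.

Suppose that $J\le p-3$. Let $y\to y+p$ and $x\to x+e$ be the successive moves leading from $\kappa$ to $\lambda$. If $x<y$, each of the $p-2$ classes modulo $p$ passed by the first move has a bead in $(x,x+p]$, forcing $J\ge p-2$. So $x>y$. If $x\ge y+p$, then by (P2) $\lambda/\kappa$ contains $h_{J+p-2}$, and hence $h_{p-3}\times h_J$. If $x<y+p$, let $s$ be the number of beads of $\kappa$ strictly between $y$ and $x$. Apply Lemma \ref{overlap} with $(a_0|b_0)=h_J$. Here $b_1=J+s$, $b_2=p-3-s<J$, and $a_2<a_0<a_0+x-y-s=a_1$. Again $\lambda/\kappa$ contains $h_{p-3}\times h_J$.
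\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B} for $p\ge5$]
Suppose that $B$ is exceptional. Then $\kappa(1)/\kappa=h_1$ and $\kappa(p-2)/\kappa=h_{p-2}$ as characters, and neither contains the trivial character of $D$. Only one irreducible character of $b$ is non-trivial on $D$, so neither kind of bijection exists.

Suppose that $w=1$ and $B$ is not exceptional. A two-row rim hook with both rows of length at least two contains $(p-2,2)$. Together with the conjugate statement, this shows that $\kappa(1)/\kappa$ or $\kappa(p-2)/\kappa$ is rich. Lemma \ref{match} gives a good bijection.

For $w\ne1$ we use induction, the case $w=0$ being trivial. Write $pw=ae+pw'$ as in (P5). If $w'=1$, use Proposition \ref{two}. Otherwise let $\Phi'$ be a good bijection for $B(\kappa,w')$, and send $\lambda$, with $e$-core $\mu$, to $\Phi'(\mu)\times\Phi_\mu(\lambda)$. This is good, since $(\mu/\kappa)\times(\lambda/\mu)$ is a summand of the restriction of $\lambda/\kappa$.
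\end{proof}

\begin{example}\label{ex}
For $p=5,7$ the group $A$ has two linear characters of order $p-1$. For $p=5$ each induces to $(3,1,1)$, so it is contained in $\kappa(j)/\kappa$ only for $j=2$. Thus no $5$-block of weight one has a bijection compatible with restriction, although $B((1),1)$ is not exceptional. For $p=7$ each induces to
$$(5,1,1)+(4,2,1)+(3,3,1)+(3,2,1,1)+(2,2,1^3).$$
Take $\kappa=(4)$. Then $\kappa(1)=(6,5)$, so $B(\kappa,1)$ is not exceptional, while $\kappa(j)/\kappa=h_j$ for $j\ge3$. Again only $\kappa(2)/\kappa$ contains the two characters. So neither prime can be admitted in Theorem \ref{A}.
\end{example}

\section{The Alperin--McKay bijection for $p=3$}

Let $e=3^k$ and let $\mu$ be an $e$-core. By (P5) and the induction just used, it suffices to construct $\Phi_\mu$ as in Proposition \ref{digit} for $a=1,2$ and all $k\ge1$.

If $h_j\vdash m$, the plethysm $s_{h_j}[s_{h_i}]$ has exactly one hook constituent, of leg-length
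\begin{equation}\label{pleth}
mi+j\quad(i\text{ even}),\qquad mi+m-1-j\quad(i\text{ odd}).
\end{equation}
This is due to Langley and Remmel \cite{LR}. It follows on evaluating at the alphabet $1-t$, where $s_{h_i}$ becomes $(-t)^i(1-t)$ and all other Schur functions of positive degree vanish. Since $A=\fS_3$, we have $\Irr(A)=\{h_0,h_1,h_2\}$. By \eqref{tensor}, if $h_i$ contains $\psi$, then the hook \eqref{pleth}, with $m=3$, contains $(\psi,h_j)$. Recursively this lists $\Psi_e$ as $\psi^0,\dots,\psi^{e-1}$ with $\psi^J$ contained in $h_J$ (compare \cite{GTT}). For $a=1$ put $\Phi_\mu(\mu(J))=\psi^J$.

For $a=2$, consider the irreducible characters of $\fS_e\wr\fS_2$ lying over products of hooks. Each contains the label obtained on replacing every $h_J$ by $\psi^J$. They are the induced characters $\{i,j\}=(h_i\times h_j){\uparrow}$ with $i<j$, and the two extensions of each $h_t\times h_t$. By \eqref{pleth} we can call the latter $\pi_{2t}$ and $\pi_{2t+1}$, so that $h_J\vdash2e$ contains $\pi_J$.

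The partitions of weight two with core $\mu$ are also of two kinds. We obtain $\rho^J$, for $0\le J<2e$, by adding a rim $2e$-hook of leg-length $J$. We obtain $\lambda^{ij}$, for $i<j$, by moving both $x_i$ and $x_j$ by $e$. Call $(i,j)$ \emph{tight} if $x_i-x_j=j-i$. The tight pairs with a given sum, if there are any, form a chain $(i,j),(i+1,j-1),\dots$ ending at a pair with difference $1$ or $2$. So the following rule is a bijection.
\begin{itemize}
\item If no tight pair has sum $J-1$, then $\rho^J\mapsto\pi_J$. Otherwise $\rho^J\mapsto\{i,j\}$, where $(i,j)$ is the first pair of that chain.
\item If $(i,j)$ is not tight, then $\lambda^{ij}\mapsto\{i,j\}$.
\item If $(i,j)$ is tight, then $\lambda^{ij}\mapsto\{i+1,j-1\}$ when $j-i\ge3$, and $\lambda^{ij}\mapsto\pi_{i+j+1}$ when $j-i\le2$.
\end{itemize}
The next result completes the proof of Theorems \ref{A} and \ref{B}.

\begin{proposition}
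Under this rule, $\lambda/\mu$ contains the image of $\lambda$.
\end{proposition}

\begin{proof}
For $\rho^J$ this follows from (P2). If $x_i-x_j>e$, then $\lambda^{ij}/\mu$ consists of two separate rim hooks and contains $h_i\times h_j$. Otherwise let $g$ be the number of gaps in $(x_j,x_i)$, and $s$ the number of beads in $(x_j+e,x_i+e)$. By Lemma \ref{overlap}, $\lambda^{ij}/\mu$ contains
$$\gamma=(e-1-i+g,\ e-1-j-g\mid j+s,\ i-s),$$
and comparing sizes gives $g+s=x_i-x_j-(j-i)$. If $(i,j)$ is not tight, the same lemma shows that $\gamma$ contains $h_j\times h_i$. If $(i,j)$ is tight, it shows that $\gamma$ contains $h_{j-1}\times h_{i+1}$ twice when $j-i\ge2$, and $h_j\times h_j$ once when $j-i=1$.

It remains to identify the extensions of $h_t\times h_t$. The difference of their multiplicities in $\gamma$ is $\langle s_\gamma,\mathsf p_2[s_{h_t}]\rangle$, where $\mathsf p_2$ is the power sum. By Littlewood's formula \cite[I.5, I.8]{Mac}, this is zero if $\gamma$ has no domino tiling. If $\gamma$ has a tiling with $v$ vertical dominoes, it is $(-1)^v$ times a non-negative integer.

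Let $(i,j)=(t-1,t+1)$. The four Frobenius coordinates of $\gamma$ have the same parity, so its chessboard colouring is unbalanced and it has no tiling. Hence $\gamma$ contains both extensions.

Let $(i,j)=(t-1,t)$. Then $\gamma=(e-t+1,e-t+1,2^{t-1})$ has a tiling with $e-t+1$ vertical dominoes, while $h_{2t}\vdash2e$ has one with $t$. These numbers have the same parity, because $e$ is odd. Both characters contain $h_t\times h_t$ exactly once, so they contain the same extension, namely $\pi_{2t}$.
\end{proof}

\end{document}
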